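# Fusion systems with a weakly closed abelian subgroup at primes $p\ge5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ge5$, and let $\mathcal F$ be a saturated fusion system with a weakly closed, self-centralizing abelian subgroup $A$ that is not normal. Suppose that $O^{p'}(\mathrm{Aut}_{\mathcal F}(A))$ is simple modulo its $p'$-core, of order divisible by $p^2$ and not of type $PSL_2(p^n)$. We determine both the action on $A$ and the fusion system $\mathcal F/O_p(\mathcal F)$. Nothing is assumed about the exponent of $A$ or about irreducibility. We also treat all automizers with trivial $p$-core, and prove a uniqueness theorem for arbitrary automizers.

Let $A$ be a finite abelian $p$-group and $\Gamma\le\mathrm{Aut}(A)$. Following Oliver [O1, O2], a saturated fusion system $\mathcal F$ over $S\ge A$ *realizes* $(\Gamma,A)$ if $C_S(A)=A$, $\mathrm{Aut}_{\mathcal F}(A)=\Gamma$, and $A$ is not normal in $\mathcal F$. The problem posed in [O1] has two halves: to decide which pairs are realized, and to find the fusion systems that realize them.

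The case $|S/A|=p$ is the subject of [O3, COS, OR1]. Beyond it, particular families have been handled: three Todd modules in [O1], other modules for Mathieu groups in [O2], and polynomial representations of $SL_2(q)$ in [CP, GPSB]. The setting singled out in [O1, §2] is that where $A$ is weakly closed and $O^{p'}(\Gamma)$ is simple modulo its $p'$-core. For $p\ge5$ and $|S/A|>p$, we solve both halves of the problem in that setting, for all simple groups except $PSL_2(p^n)$.

**Theorem A.** *Let $p\ge5$, and let $\mathcal F$ realize $(\Gamma,A)$ with $A$ weakly closed. Set $K=O^{p'}(\Gamma)$ and $C=C_A(K)$. Assume that $K/O_{p'}(K)$ is simple, has order divisible by $p^2$, and is not $PSL_2(p^n)$ for any $n$. Then $C=O_p(\mathcal F)$, and $K$ and the module $[A/C,K]$ appear in a row of Table 1 for which the following holds.*

*(a) In rows 1–12, $\mathcal F/C$ is the $p$-fusion system of an almost simple group with socle $G$.*

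*(b) In row 13, $O^{p'}(\mathcal F/C)\cong O^{p'}(\mathcal F_p(G))$.*

| | $K$ | module | $G$ |
|---|---|---|---|
| 1 | $SL_n(q)$, $n\ge3$ | natural | $PSL_{n+1}(q)$ |
| 2 | $SL_n(q)$, $n\ge3$ | symmetric square | $PSp_{2n}(q)$ |
| 3 | $SL_n(q)$, $n\ge5$ | exterior square | $P\Omega^+_{2n}(q)$ |
| 4 | $SL_n(q^2)$, $n\ge3$ | hermitian matrices | $PSU_{2n}(q)$ |
| 5 | $\Omega^\varepsilon_n(q)$, $n\ge4$ | natural | $P\Omega^\varepsilon_{n+2}(q)$ |
| 6 | $\mathrm{Spin}^+_{10}(q)$ | half-spin | $E_6(q)$ |
| 7 | $E_6(q)$ | dimension 27 | $E_7(q)$ |
| 8 | $SL_n(q)\times SL_{n'}(q)$, $n,n'\ge2$ | tensor product | $PSL_{n+n'}(q)$ |
| 9 | $\mathrm{Alt}(m)$ | $\Lambda_k(A_{m-1})$ | $PSL_m(r)$ |
| 10 | $W(E_8)'$, $p=5$ | $\Lambda_k(E_8)$ | $E_8(r)$ |
| 11 | $G(2,2,m)'$ | $(\mathbb Z/p^k)^m$ | $P\Omega^+_{2m}(r)$ |
| 12 | $G(p-1,p-1,m)'$ | $(\mathbb Z/p)^m$ | $\mathrm{Alt}(pm)$ |
| 13 | $G(e,e,m)'$, $e\ge3$ dividing $p-1$ | $(\mathbb Z/p^k)^m$ | $GL_{em}(r)$ |

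**Table 1.** Here $q$ is a power of $p$, $m\ge2p$, and $k\ge1$. In rows 1–8, $K$ is the image of the simply connected group. The module $\Lambda_k$ is the image of the root lattice in the weight lattice modulo $p^k$, and $G(e,e,m)$ is the monomial reflection group. The prime power $r$ is $1$ mod $p$ in rows 9–11, and has order $e$ mod $p$ in row 13.

Every row is realized by the fusion system of $G$. The systems in (b) are the simple exotic systems found by Ruiz [Ru, OR2].

More generally, whenever $O_p(\Gamma)=1$, the essential subgroups of $\mathcal F$ determine certain subnormal subgroups of $\Gamma$, which we call the *blocks* of $\mathcal F$.

**Theorem B.** *Let $p\ge5$, and let $\mathcal F$ realize $(\Gamma,A)$ with $A$ weakly closed and $O_p(\Gamma)=1$. Then $\mathcal F$ has at least one block, and each block $K$ satisfies one of the following.*

*(i) For $X\in\mathrm{Syl}_p(K)$ we have $|A:C_A(X)[A,X]|=|X|$, and either $|X|=p$ or $K\cong (P)SL_2(|X|)$.*

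*(ii) $K$ and $[A/C_A(K),K]$ appear in Table 1.*

*If $O_p(\mathcal F)=1$ and all blocks belong to rows 1–12, then $\mathcal F$ is the fusion system of a finite group whose generalized Fitting subgroup is the product of the corresponding simple groups.*

So an exotic system of this kind with $O_p(\mathcal F)=1$ has a block as in (i) or in row 13. The identifications rest on the following result, where $\Gamma$ is arbitrary.

**Theorem C.** *Let $p\ge5$. A saturated fusion system over $S$ with a weakly closed abelian subgroup $A=C_S(A)$ is determined by $N_{\mathcal F}(A)$ and the set of subgroups of $S$ that are $\mathcal F$-conjugate into $A$.*

We do not classify the systems with a block as in (i). The restriction on $p$ is necessary in Theorems A and B, as the Todd modules show. So is weak closure, as is seen from the subgroup $5^3{\cdot}SL_3(5)$ of Lyons's group. The classification of finite simple groups is used in Theorem 1.3 and Proposition 5.6.

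In Section 2 we attach a group $SL_2(q)$ to each essential subgroup not containing $A$, and prove Theorem C. The use of two conjugates of an abelian subgroup there is in the tradition of Goldschmidt and Timmesfeld. In Section 3 we show that the torus of this $SL_2(q)$ normalizes $A$. Extending the torus along a tower of overgroups is an idea taken from work on pearls [O3, Gr]. The weights of the torus are used to find the blocks in Sections 4 and 5, and Theorems A and B are proved in Section 6. An appendix contains a lemma on groups of Lie type.

**Notation and terminology.** We write $\mathcal F_p(G)$ for the $p$-fusion system of $G$. In a group $L\cong SL_2(q)$, we let $R$ be the upper unitriangular subgroup and $w$ the standard Weyl element, and set $h(\lambda)=\mathrm{diag}(\lambda,\lambda^{-1})$ and $\tau=h(-1)$. We also set $t=h(\lambda_0)$, where $\lambda_0$ generates $\mathbb F_p^\times\le\mathbb Z_p^\times$. A $p$-element has *weight* $j\in\mathbb Z/(p-1)$ if $t$ raises it to the power $\lambda_0^j$. A group *stabilizes* a series if it acts trivially on each factor.

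## 1. Background

We use [AKO] for the general theory of fusion systems. The following assumptions are in force throughout.

**Hypotheses 1.1.** $\mathcal F$ is a saturated fusion system over a finite $p$-group $S$, where $p\ge5$, and $A=C_S(A)$ is a weakly closed abelian subgroup. We let $M$ be a model for $N_{\mathcal F}(A)$, set $\Gamma=M/A$, and use bars for images in $\Gamma$.

Every morphism whose domain contains $A$ is induced by $M$. If $P$ is conjugate into $A$, then some morphism defined on $N_S(P)$ sends $P$ into $A$ [O1, Lemmas 1.2 and 2.2].

Let $P$ be centric. Then $C_M(P)=Z(P)$ by Thompson's $A\times B$ lemma. If $P\trianglelefteq P_1\le S$, each $\mathcal F$-automorphism of $P$ normalizing $\mathrm{Aut}_{P_1}(P)$ extends to $P_1$, uniquely up to conjugation by $Z(P)$. By the model theorem, there is a finite group $G(P)\ge N_S(P)$ with $P\trianglelefteq G(P)$ and $G(P)/P\cong\mathrm{Out}_{\mathcal F}(P)$.

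**Lemma 1.2.** *Let $P$ be centric and normalized by $A$. If $\alpha\in\mathrm{Aut}_{\mathcal F}(P)$ normalizes each term of a normal series of $P$ stabilized by $A$, then $\alpha$ is induced by $M$.*

*Proof.* The $\mathcal F$-automorphisms stabilizing the series form a $p$-group $N$, which contains $\mathrm{Aut}_A(P)$ and is normalized by $\alpha$. Choose $\beta\colon P\to P^*$ with $P^*$ fully normalized and $\beta N\beta^{-1}\le\mathrm{Aut}_S(P^*)$. Then $\beta$ and $\beta\alpha$ both extend to $PA$. ∎

We need the following parts of known classifications.

**Theorem 1.3.** *Let $p\ge5$, let $V$ be a finite $\mathbb F_p$-vector space, and let $K\le GL(V)$.*

*(a) [Ch, PS, Ti] If $O_p(K)=1$ and $K$ is generated by quadratic elements, then $K$ is a central product of quasisimple groups of Lie type in characteristic $p$. If $K$ is also irreducible of Lie rank one, then $V$ is the natural module for $SL_2(q)$ or $SU_3(q)$. An $SL_2(q)$-module on which $\tau=-1$ and $R$ is quadratic is a direct sum of natural modules.*

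*(b) [GM] Suppose $K$ is irreducible, $F^*(K)$ is quasisimple, and $|V:C_V(B)|\le|B|^2$ for some elementary abelian $p$-subgroup $B\ne1$. Then $F^*(K)$ is of Lie type in characteristic $p$.*

*(c) [MS] Suppose $K$ is quasisimple and irreducible, and $|[V,B]|\le|B|$ for such a subgroup $B$. Then $V$ is self-dual, or $V$ is a natural module for a special linear group, or $B$ is the unipotent radical of a parabolic subgroup of $K$.*

*(d) [Cr] Suppose $K$ is irreducible, has order divisible by $p^2$, and is generated by the conjugates of an element $x$ of order $p$ with just one nontrivial Jordan block. Then one of the following holds.*

- *(i) $V$ is natural for $SL_n(p)$ with $n\ge3$, or for $Sp_n(p)$ or $\Omega_n^\varepsilon(p)$ with $n\ge4$.*
- *(ii) $K$ has type $A_2$, $G_2$ or $B_3$ over $\mathbb F_p$, $\dim V=6$, $7$ or $8$ respectively, and $x$ is regular.*
- *(iii) $V$ is the nontrivial composition factor of the reflection module of a Weyl group $W_0$, $K=W_0'$, and $x$ has type $A_{p-1}$. Here $W_0=\mathrm{Sym}(m)$ with $m\ge2p$, or $W_0=W(E_8)$ with $p=5$.*
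- *(iv) $K$ is monomial of degree $m\ge2p$ with permutation image $\mathrm{Alt}(m)$, and $x$ maps to a $p$-cycle.*

*(e) [Be] If $V$ is a natural module for $SL_n(q)$, or the exterior square of one with $n\ge5$, then $H^1(SL_n(q),V)=H^2(SL_n(q),V)=0$, except that $H^2(SL_3(5),V)\cong\mathbb F_5$.*

Case (d)(iv) is the imprimitive case, where the permutation image is given by Jordan's theorem on $p$-cycles. We also use the Hall–Higman bound: an element of order $p$ in $GL(V)$ that acts nontrivially on a $p'$-subgroup of $GL(V)$ has a Jordan block of size at least $p-1$.

## 2. Essential subgroups

### 2.1. Their structure

**Lemma 2.1.** *Let $P$ be a normal $p$-subgroup of a finite group $G$, with $G/P\cong SL_2(q)$. Let $B\nleq P$ be an abelian $p$-subgroup normalized by $P$, and set $Y=B\cap P$. Then $P$ has a complement $L$, with $B\le RP$, for which the groups*
$$Q=[P,L],\quad D=C_P(L),\quad U=Y\cap D,\quad Q^*=QU,\quad W=Q^*/U$$
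*have the following properties.*

*(a) $P=QD$, $Q=[P,\tau]$, $D=C_P(\tau)$, $U=Y\cap Y^w\le Z(Q^*)$, and $Q\cap U=Q'$.*

*(b) $W$ is a direct sum of natural $L$-modules, and $Y/U=[W,R]$.*

*(c) The sets $Z$ and $X$ of elements of $P$ of weight $1$ and $-1$ are elementary abelian groups normalized by $D$. Also $X=Z^w$, $Y=Z\times U$, and $Q^*=XY$.*

*Proof.* Fix $b\in B\smallsetminus P$. Since $[P,b,b]=1$, each $G$-chief factor of $P$ is trivial or natural. Let $\tau\in G$ be an involution, and set $D=C_P(\tau)$ and $Q=[P,\tau]\trianglelefteq G$. Then $D$ covers only trivial chief factors, so $L=O^p(C_G(\tau))$ centralizes $D$. The multiplier of $SL_2(q)$ has order prime to $p$, so $L\cong SL_2(q)$.

The group $\langle b,b^w\rangle$ contains a $P$-conjugate of $\tau$, which inverts $Q/Q'$. Hence $Q=[Q,b][Q,b^w]Q'$, and so $Q=(Q\cap Y)(Q\cap Y^w)$. The same involution centralizes $U_0=Y\cap Y^w\trianglelefteq P$, so $Q\langle\tau\rangle$ centralizes $U_0$. Also $Q'\le[Y,Y^w]\le U_0$. Since $w$ centralizes $P/Q$, we have $Y^w\le Y(Q\cap Y^w)$, and hence $YY^w=QU_0$. Thus $\tau$ inverts $YY^w/U_0$, which gives $U=U_0$ and (a).

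Now $W=Y/U\oplus Y^w/U$, and $b-1$ maps the second summand bijectively onto the first. As $b^p\in Y$, the group $W$ is elementary abelian. The element $b$ acts on $W$ as $rd$, for some $r\in R$ and $d\in D$. After identifying the two summands by $b-1$, we can write $b$, $b^w$ and $d$ as
$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\\gamma&1\end{pmatrix},\qquad\begin{pmatrix}\delta&0\\0&\delta\end{pmatrix},$$
where $\gamma$ and $\delta$ commute. Since $\langle r,r^w\rangle$ is perfect, determinants give $\delta^2=1$, and so $\delta=1$.

Thus $Y/U=[W,r]=C_W(r)$. This subspace is $t$-invariant, and the composition factors of $W$ show that it is the weight $1$ space. It is therefore invariant under all $h(\lambda)$, so $R$ is quadratic. This proves (b), and (c) follows. ∎

**Lemma 2.2.** *Let $E$ be essential with $A\nleq E$, and set $T=N_S(E)$ and $J=O^{p'}(\mathrm{Out}_{\mathcal F}(E))$.*

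*(a) $J\cong SL_2(q)$ or $SU_3(q)$, and each element of $T$ acting quadratically on $E$ maps into $Z(T/E)$. Thus Lemma 2.1 applies inside $G(E)$, with $P=E$, $B=N_A(E)$, $Y=A\cap E$, and $RE/E=Z(T/E)$.*

*(b) $\mathrm{Aut}_{\mathcal F}(E)$ is generated by $w$ and automorphisms that extend to $T$. Distinct Sylow $p$-subgroups of $\mathrm{Out}_{\mathcal F}(E)$ meet trivially, and $L$ normalizes no nontrivial $p$-subgroup of this group.*

*(c) Let $\varphi\in\mathrm{Hom}_{\mathcal F}(E,S)$. If $N\le S$ is normalized by $\varphi(E)$ and centralizes $\varphi(Q)$ or $\varphi(W)$, then $N\le\varphi(E)$. In particular, $Q$ is not conjugate into $A$.*

*Proof.* We have $B\nleq E$ and $[E,B,B]=1$. Let $J_0$ be the normal closure of the image of $B$ in $\mathrm{Out}_{\mathcal F}(E)$. It has a strongly $p$-embedded subgroup, so by Theorem 1.3(a) it is $SL_2(q)$ or $SU_3(q)$, with natural noncentral chief factors in $E$.

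The stabilizer of two Sylow subgroups of $J_0$ supplements $J_0$. It is a $p'$-group, since it lies in two conjugates of a strongly $p$-embedded subgroup. So $J=J_0$, and (a) and (b) follow.

The classes of automorphisms centralizing $Q$ (or $W$) form a subgroup that is normalized by $L$ and does not contain $L$. In $SL_2(q)$ or $SU_3(q)$, such a subgroup has order prime to $p$. So $N_N(\varphi(E))\le\varphi(E)$, and hence $N\le\varphi(E)$. For the last assertion, take $N=A$. ∎

We use the notation of Lemma 2.1 for every such $E$.

### 2.2. Equalities between fusion systems

**Lemma 2.3.** *Let $\mathcal F_1$ and $\mathcal F_2$ satisfy Hypotheses 1.1 for the same $A\le S$, and let $E\ngeq A$ be essential in both. If $\mathrm{Aut}_S(E)$ has the same normalizer in $\mathrm{Aut}_{\mathcal F_1}(E)$ as in $\mathrm{Aut}_{\mathcal F_2}(E)$, then these two groups are equal.*

*Proof.* Let $N$ be a Hall $p'$-subgroup of the common normalizer. Choose $L_1,L_2\le\mathrm{Aut}(E)$ with their diagonal tori in $N$. Then $N$ centralizes $\tau_i$, and so normalizes $L_i$, $R_i$, $X_i$, $Z_i$ and $D_i$. We compute weights with respect to $t_1$.

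The group $R_2\cong Z(T/E)$ has weight $2$. It therefore lies in $R_1\times\mathrm{Aut}_{D_1}(E)$, and equals $R_1=:R$.

Each $X_i$ is a transversal to $C_E(R)=Z_iD_i$. Since $\tau_1$ fixes only the trivial coset, it inverts $X_2$. Elements of weight $1$ lie in $C_E(R)$, so $X_2=X_1=:X$. Hence $Q_1=\langle X^R\rangle=Q_2=:Q$. Now $Z_2$ is a $t_1$-invariant complement to $Q'$ in $[X,R]$, so $Z_2=Z_1$. Likewise $D_2$ is a $t_1$-invariant complement to $Z_1$ in $C_E(R)$, so $D_2=D_1$. Thus $\tau_1=\tau_2$.

The image of $L_i$ in $\mathrm{Aut}(Q/Q')$ is determined by $R$ and the decomposition $Z\oplus X$. Indeed, the opposite root group consists of the maps $Z\to X$ inverse to the maps $r-1\colon X\to Z$. An automorphism that commutes with $\tau$ and centralizes $D$ and $Q/Q'$ is trivial. So $L_1=L_2$, and Lemma 2.2(b) applies. ∎

Let $\mathcal F^{>n}$ be the subsystem generated by the morphisms between subgroups of order greater than $n$. An essential subgroup $E\ngeq A$ is *primitive* if $w|_{Q^*}$ does not lie in $\mathcal F^{>|E|}$. If $A$ is not normal in $\mathcal F$, there are essential subgroups not containing $A$, and those of largest order are primitive.

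The next result implies Theorem C.

**Theorem 2.4.** *Let $\mathcal F_1$ and $\mathcal F_2$ satisfy Hypotheses 1.1, with $N_{\mathcal F_1}(A)=N_{\mathcal F_2}(A)$. Suppose that for each primitive essential subgroup of either system, $XQ'$ is conjugate into $A$ in the other system. Then $\mathcal F_1=\mathcal F_2$.*

*Proof.* Otherwise, let $n$ be the largest order of a subgroup on which the morphisms differ. By Alperin's fusion theorem, we may assume that $\mathcal F_1$ has an essential subgroup $E\ngeq A$ of order $n$ with $\mathrm{Aut}_{\mathcal F_1}(E)\nleq\mathrm{Aut}_{\mathcal F_2}(E)$.

Suppose that an $\mathcal F_2$-conjugate $E^*$ of $E$ is $\mathcal F_2$-essential. Some morphism $N_S(E)\to N_S(E^*)$ sends $E$ to $E^*$, and it lies in both systems. So $E$ is fully normalized and essential in $\mathcal F_2$, contradicting Lemma 2.3. Hence every $\mathcal F_2$-morphism on $E$ lies in $\mathcal F_1^{>n}$.

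The group $XQ'\trianglelefteq E$ is $\mathcal F_2$-conjugate into $A$: by hypothesis if $E$ is primitive, and by $w$ otherwise. So there is $\varphi\colon E\to S$ in $\mathcal F_1^{>n}$ with $\varphi(X)\le A$.

Each factor of $\varphi$ extends to a larger subgroup, and Sylow subgroups of $\mathrm{Out}_{\mathcal F_1}(E)$ meet trivially. Hence $\varphi^{-1}$ carries $\mathrm{Out}_S(\varphi(E))$ into $T/E$. An element of $N_A(\varphi(E))\smallsetminus\varphi(E)$ acts quadratically, so it corresponds to an element of $RE\smallsetminus E$ that centralizes $X$. The action on $W$ shows that there is no such element. ∎

**Lemma 2.5.** *If $C\le A$ is normal in $M$, and $C\le U$ for each primitive essential subgroup, then $C\trianglelefteq\mathcal F$.*

*Proof.* We show by downward induction on $|P|$ that morphisms on $P$ send $P\cap C$ into $C$. By Lemma 2.2(b), it suffices to consider the automorphisms $w$. If $E$ is primitive, $w$ centralizes $C$. If not, the induction hypothesis applies to $w|_{Q^*}$, and $E\cap C\le Q^*$. So $C$ is strongly closed and abelian, and hence normal. ∎

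### 2.3. Roots

The group $L$ may be a subfield subgroup of a larger group acting on $Q$. We next pass to that larger group.

**Lemma 2.6.** *Let $E$ be primitive, and let $E_0\trianglelefteq EL$ be centric, with $Q^*\le E_0\le E$. Set $\Theta=\mathrm{Out}_{\mathcal F}(E_0)$ and $\Delta=E/E_0\le\Theta$.*

*(a) Each $p$-subgroup of $\Theta$ normalized by $\Delta L$ lies in $\Delta$.*

*(b) $L$ lies in a component $J$ of $\Theta/O_p(\Theta)$, of type $SL_2$ or $SU_3$ in characteristic $p$, on which $\Delta$ acts by field automorphisms.*

*Proof.* Since $N_\Theta(\Delta)/\Delta$ embeds in $\mathrm{Out}_{\mathcal F}(E)$, (a) follows from Lemma 2.2(b). Note that $L$ centralizes $\Delta$.

We now work modulo $O_p(\Theta)$. The normal closure of $B$ contains $L$, and is a product of groups of Lie type by Theorem 1.3(a). Let $J_1,\dots,J_k$ be its components not centralized by $L$, so that $L\le J=J_1\cdots J_k$.

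Suppose that $\Delta L$ normalizes a nontrivial $p$-subgroup of $J$. By the Borel–Tits theorem, it then normalizes a proper parabolic subgroup. The radical of that subgroup lies in $\Delta$, and so is centralized by $L$. This is impossible, since the centralizer in $J_i$ of a nontrivial unipotent radical is solvable.

It follows that no element of $N_\Delta(J_i)$ induces a nontrivial inner automorphism of $J_i$. Thus $N_\Delta(J_i)$ acts by field automorphisms [GLS, 4.9.1]. So $O^{p'}(C_J(\Delta))$ has one component for each $\Delta$-orbit on the $J_i$, of the same Lie type. This group embeds in $\mathrm{Out}_{\mathcal F}(E)$. Hence there is one orbit, and the $J_i$ have rank one.

Assume $k>1$. After applying a morphism defined on $N_S(E_0)\ge RE$, we can assume that $E_0$ is fully normalized. Write $w=w_1\cdots w_k$ with $w_i\in J_i$. Then $w_i$ centralizes $N_\Delta(J_i)$, and also $\mathrm{Out}_S(E_0)\cap J_j$ for each $j\ne i$. These generate a group of order at least $5^{k-1}|\Delta|/k>|\Delta|$. So each $w_i$ is represented by an automorphism that extends to a subgroup of order greater than $|E|$. This contradicts primitivity. ∎

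**Proposition 2.7.** *Let $E^\sharp$ be a primitive essential subgroup. There are a centric subgroup $E\trianglelefteq E^\sharp$ and a subgroup $L\cong SL_2(q)$ of $G(E)$ that satisfy the conclusions of Lemma 2.1, with the same $Q,U,X,Y,Z$ as for $E^\sharp$, and such that the following hold.*

*(a) $E_0=Q^*C_S(Q^*)$ is centric and lies in $E$, and $C_E(W)\in\mathrm{Syl}_p(C_M(W))$.*

*(b) An $\mathcal F$-automorphism of $Q^*$ that normalizes $U$ and stabilizes $1\le Y/U\le W$ acts on $W$ as an element of $R$.*

*(c) If $|X|=q$, then $[D,Q]=1$, $E=C_S(W)$, and $L$ is normal in $\mathrm{Out}_{\mathcal F}(E)$ with centralizer of order prime to $p$.*

*Proof.* By Lemma 2.2(c), $Q^*$ is fully centralized and $E_0\le E^\sharp$. Apply Lemma 2.6 to $E_0$. Let $E$ be the centralizer of $J$ in $E^\sharp$, and let $L=O^{p'}(C_J(\tau))\cong SL_2(q)$. Then $L$ embeds in $\mathrm{Out}_{\mathcal F}(E)$. It contains the image of $B$, since $B$ acts on $J$ by inner automorphisms. So Lemma 2.1 applies, with the same $\tau$ and $Y$. Since $L$ is faithful on $W$, we have $C_{E^\sharp}(W)\le E$, and (a) follows from Lemma 2.2(c).

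For (b), each $\mathcal F$-automorphism of $Q^*$ extends to $E_0$. A component $J$ of type $SU_3$ cannot act on $W$, because $\tau$ inverts $W$. So $L$ is a component of the group induced on $W$ by the automorphisms normalizing $U$. An element $g$ as in (b) commutes with $R$ on $W$. It therefore normalizes $L$, and acts on $L$ as some $r\in R$. Then $r^{-1}g$ centralizes $L$ and $Y/U$, and hence centralizes $W$.

If $|X|=q$, then $W$ is the natural module. So $D$ centralizes $W$ and $Q$, and $E=C_S(W)$ by (a). Apply Lemma 2.6 again, with $E$ in the role of $E_0$. Now $\Delta=E^\sharp/E$ acts faithfully on $L$, so $O_p(\Theta)=1$. The new component contains $L$, and equals $L$ because $|Q/Q'|=q^2$. A $\Delta$-invariant Sylow $p$-subgroup of its centralizer is trivial by Lemma 2.6(a). This proves (c). ∎

We call $(E,L)$ a *root*. It is *thin* if $|X|=q$, and *thick* otherwise. For a thin root, (c) has the following consequence.

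> **(2.8)** $\mathrm{Aut}_{\mathcal F}(E)$ normalizes $Q$. Each of its $p$-elements that normalizes $Y$ and centralizes $ZQ'/Q'$ or $Q/ZQ'$ lies in $R\cdot\mathrm{Inn}(E)$.

The *block* of a root is the smallest subnormal subgroup $K$ of $\Gamma$ containing $\bar X$. Thus $K=\langle\bar X^K\rangle$. The *blocks of $\mathcal F$* are the $\Gamma$-conjugates of these groups.

## 3. The action of a root on $A$

Fix a root. Set $A_0=U$ and $A_{i+1}/A_i=C_{A/A_i}(X)$, and let $\ell$ be least with $A_\ell=A$. We call $A_i/A_{i-1}$ *level $i$*. By Proposition 2.7, $A_1=Y$ and $A_2=N_A(Q^*)$, and level 2 embeds in $R=\mathbb F_q$. We identify $X$ and level 1 with $\mathbb F_q^d$, in such a way that $[a,x]=ax$ for $a$ in level 2.

**Lemma 3.1.** *If the root is thick, then $\ell=2$. If it is thin, the following hold.*

*(a) Each level embeds in $\mathbb F_q$, so that commutation with $x\in X$ is multiplication by $x$. All levels below $\ell$ are full, that is, equal to $\mathbb F_q$.*

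*(b) $[A_2,X]=ZQ'$, and $[A_i,D]\le A_{i-2}$ for $i\ge2$. Also $C_A(X)=Y$ if $Q'=1$, and $C_A(X)=U$ otherwise.*

*(c) If $q>p$, then $\ell\le p$.*

*Proof.* Let $a\in A_{i+1}$ with $i\ge2$, and let $f(x)\in\mathbb F_q$ be the class of $[a,x]$ in level $i$. Since $X$ is abelian, $f(x)x'=f(x')x$. If $d\ge2$, this forces $f=0$. If $d=1$, then $f$ is multiplication by a scalar, which gives (a).

By (2.8), $A_2$ normalizes $Q$ and acts on $E$ through $R\cdot\mathrm{Inn}(E)$. So $[A_2,X]=ZQ'$ and $[A_2,D]\le A\cap D=U$. The bound for larger $i$ follows because $D$ commutes with $X$. By torus invariance, the commutator of $z\in Z$ and $x\in X$ depends only on $zx$. This gives the description of $C_A(X)$.

In $\mathbb Z_p\langle x\rangle$ we have $(x-1)^p=-p(x-1)u$, where $u$ is a unit congruent to $1$ modulo $x-1$. So if $a\in A_{p+1}\smallsetminus A_p$, then $[a^p,x]=-ax^p$ in level 1 for all $x$. Then $a^p\in A_2$, so the map $x\mapsto x^p$ is $\mathbb F_q$-linear, and $q=p$. ∎

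For a thin root, set $P_j=A_jE$. If $2\le j\le\ell$, then $P_j/A_{j-1}D$ is the direct product of $X$ and level $j$. The commutator of $(x,a)$ and $(x',a')$ is $\pm(ax'-a'x)$ in $A_{j-1}D/A_{j-2}D$.

Call $X_1\le P_j$ a *section* if it is abelian and $X_1A_jD=P_j$. By the commutator formula, its image is the graph of a map $x\mapsto cx$. We call $c$ its *slope*.

**Lemma 3.2.** *Let $\gamma\in\mathrm{Aut}(P_j)$ normalize $Y$, and suppose that $\gamma(X)$ is a section. Assume that level $j+1$ is full, or that the slope is $0$ and level $j$ is full. Then $c_a\gamma$ normalizes $E$ for some $a\in A_{j+1}$.*

*Proof.* Conjugation by level $i+1$ translates the slope in $P_i$, and a section of slope $0$ lies in $P_{i-1}$. So we can arrange that $\gamma(X)\le E$. The centralizer of $\gamma(X)$ in $P_j$ then lies in $E$, by the commutator formula. Thus $\gamma(D)\le E$, and $E=XYD$ is invariant. ∎

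**Proposition 3.3.** *There is a subgroup $H=\{h(\lambda)\}\cong\mathbb F_q^\times$ of $M$ that induces the diagonal torus of $L$ on $E_0$, and on $E$ if the root is thin. It centralizes $U$, and $h(\lambda)$ acts as $\lambda^{-1}$ on $X$ and as $\lambda^i$ on level $i$. Level $\ell$ is full.*

*Proof.* It suffices to show that each $h=h(\lambda)$ is induced by $M$. Level $\ell$ is then invariant under all $\lambda^\ell$, and so is full by Lemma 3.1. If the root is thick, then $A$ stabilizes $1\le Y\le E_0$, and Lemma 1.2 applies. If it is thin and $\ell=2$, use $1\le Y\le E$ instead.

Assume that the root is thin and $\ell\ge3$. We show, for $2\le j<\ell$, that $h$ extends in $\mathcal F$ to an automorphism of $P_j$ normalizing the series
$$1\le A_{j-1}\le A_jD\le P_j.$$
The group $A_{j+1}$ stabilizes this series, so Lemma 1.2 finishes the proof when $j=\ell-1$.

We have $P_2=ER$ in $G(E)$, so $h$ extends to $P_2$. It acts on $P_2/YD=X\times R$ as $\mathrm{diag}(\lambda^{-1},\lambda^2)$. The image of $A_2$ is isotropic for the commutator form, so it is an $\mathbb F_q$-line, different from $X$. An element $a\in A_3\smallsetminus A_2$ acts as a transvection with this axis.

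Suppose that the axis is not $R$. Then it has $(q-1)/\gcd(3,q-1)$ conjugates under the torus, so by Dickson's theorem the torus conjugates of $a$ generate $SL_2(q)$ on $P_2/YD$. Hence some $p$-element $\gamma\in\mathrm{Aut}_{\mathcal F}(P_2)$ centralizes $Y$ and induces a nontrivial transvection with axis $X$. It normalizes $E$, and so is inner on $P_2$ by (2.8). This contradiction proves the case $j=2$.

Now assume the claim for some $j\le\ell-2$, and let $a\in A_{j+1}$. Then $\gamma=hc_ah^{-1}$ stabilizes the series, so $\gamma(X)$ is a section. By Lemma 3.2, some $c_{a'}\gamma$ normalizes $E$. It is a $p$-element centralizing $Y$, so it is inner on $P_j$ by (2.8). Thus $h$ normalizes $\mathrm{Aut}_{P_{j+1}}(P_j)$ and extends to $P_{j+1}$. The extension normalizes $A_j=A_{j-1}[P_{j+1},X]$, and hence also $A_{j+1}D=C_{P_{j+1}}(A_2/U)$. ∎

We identify $H$ with its image in $\Gamma$. Let $\chi^j$ denote the simple $\mathbb F_pH$-module on which $h(\lambda)$ has $\lambda^j$ as an eigenvalue.

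**Proposition 3.4.** *If the root is thick, then $\bar X$ is the full stabilizer in $\Gamma$ of $1\le U\le Y\le A$.*

*Proof.* Let $N\le M$ be the preimage of the stabilizer, and set $N_0=N_N(AX)$. For $g\in N_0$ the group $X^g\le AX$ is abelian, so $X^g\le Q^*$ as in the proof of Lemma 3.1. Thus $N_0$ acts on $W$. It centralizes levels 1 and 2, and hence also $Q^*/Y$.

By Proposition 2.7(b), $N_0=AC_{N_0}(W)$. The $p$-group $C_{N_0}(W)$ is normalized by $E$, so it lies in $E$ by Proposition 2.7(a). Since it centralizes $U$, it lies in $E_0$. Only the weights $-1$ and $-2$ occur in $\bar N$, so $\bar N_0=\bar X$. Hence $\bar N=\bar X$. ∎

For a thin root, we call $1\le Q'\le ZQ'\le A_1\le\cdots\le A_\ell$ its *flag*.

**Proposition 3.5.** *Let the root be thin, and set $C=C_\Gamma(\bar X)$. Then $C$ normalizes the flag, and $[C,H]$ stabilizes it. Let $P\ge\bar X\bar D$ be a Sylow $p$-subgroup of $C$. Then $P$ is $H$-invariant, and the slope of $X^g$ in $P_\ell$ defines a homomorphism*
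$$c\colon P\to\mathbb F_q$$
*with kernel $\bar X\times\bar D$. Each $H$-composition factor of its image is $\chi^{\ell+1}$.*

*Proof.* By Lemma 3.1(b), $C$ normalizes the flag. It acts by $\mathbb F_q$-scalars on $ZQ'/Q'$ and on the levels above 1, while $H$ centralizes the other two factors. So $[C,H]$ stabilizes the flag, and hence lies in $P$.

Since $P$ centralizes level $\ell$, the map $c$ is a homomorphism, and $H$ acts on slopes through $\lambda^{\ell+1}$. Suppose that $g\in\ker c$ normalizes $\bar X\bar D$. By Lemma 3.2, $g$ has a lift that normalizes $E$, and this lift lies in $A_2E$ by (2.8). So $\ker c=\bar X\bar D$. ∎

## 4. Thick roots

From now on we assume that $O_p(\Gamma)=1$.

**Proposition 4.1.** *Let $K$ be the block of a thick root, and set $V=[A,K]$.*

*(a) $A=V\times C_A(K)$, the group $H$ centralizes $C_A(K)$, and $(K,V)$ is in one of rows 1–8.*

*(b) For some simple root $\alpha$ of $G$, the module $V$ is the unipotent radical of the corresponding maximal parabolic subgroup, $KH$ is its Levi subgroup, and $h(\lambda)$ acts as $\alpha^\vee(\lambda)$. The group $\bar X$ is generated by the root subgroups of $K$ of weight $-1$.*

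*(c) $H^i(KH,V)=0$ for $i\le2$, unless $i=2$ and $G=PSL_4(5)$.*

*Proof.* Let $A_{(2)}$ be the weight 2 subgroup of $A$, so that $A=U\times Z\times A_{(2)}$. For the moment, let $K$ denote the product of the components of $\Gamma$ not centralized by $\bar X$. Since $[A,X,X,X]=1$, the Hall–Higman bound shows that each element of $\bar X$ centralizes every $p'$-subgroup it normalizes. So $\bar X$ centralizes $F(\Gamma)$, normalizes each component, and acts faithfully on $K$.

Let $A^+$ be the $K\bar XH$-submodule generated by $A_{(2)}$, and let $A^-$ be its largest submodule contained in $Y$. Then $V=A^+/A^-$ is simple, $K$ centralizes $A/A^+$, and $\bar X$ is quadratic on $A^-$.

**Step 1: the components of $K$ are of Lie type in characteristic $p$.** By Theorem 1.3(a), we need only consider components acting on $V$, and we may assume $[V,X,X]\ne1$. Every $X$-submodule on which $X$ is not quadratic contains $[V,X,X]$. So by Clifford's theorem, $V$ is simple for $K\bar X$. The cubic action prevents $\bar X$ from permuting homogeneous summands or acting semilinearly, so $V$ is simple for $K$.

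If $Z_V$ is the image of $Z$ in $V$, then
$$|V:C_V(X)|\le q|Z_V|\le|X/C_X(V)|^2.$$
Hence Theorem 1.3(b) applies when only one component acts on $V$. Otherwise $V$ is the tensor product of a module for a given component and a module for the others. Some $x\in\bar X$ acts nontrivially on both factors. As $x$ is cubic on $V$, it is quadratic on each factor, and Theorem 1.3(a) applies.

**Step 2: $\bar X$ is a unipotent radical of $K$.** Let $g\in\Gamma$ have order $p$ and weight $-1$. The augmentation ideal of $\mathbb Z_p\langle g\rangle$ has a generator of weight $-1$, so $g$ stabilizes $1\le U\le Y\le A$. Thus $g\in\bar X$ by Proposition 3.4.

A field automorphism acts nontrivially on a torus, so $\bar X$ induces inner automorphisms on $K$. Its projection to $K$ has weight $-1$, and hence $\bar X\le K$. In particular $K$ is the block.

Apply Lemma A.1 to the sum of the $KH$-composition factors of $A$. It shows that $\bar X$ is the radical of a parabolic subgroup of $K$ whose Levi subgroup preserves weights.

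**Step 3: $A^-\le U$.** Otherwise $Z_0=Z\cap A^-\ne1$. The corresponding subgroup $X_0\le X$ satisfies $[Z,X_0]=[Z_0,X]\le A^-$. So it acts on $A/A^-$ by maps of weight $-2$, and therefore acts trivially. Thus some component $K_0$ centralizes $A/A^-$.

Choose a long root element $x\in\bar X\cap K_0$, lying in a root subgroup $SL_2$ with central involution $\sigma$. Since $x$ is quadratic on $A^-$, this $SL_2$ centralizes $C_A(\sigma)$. But $C_A(\sigma)$ covers $A/A^-$, whereas $C_A(x)\le Y$. This is a contradiction.

So all composition factors of $A$ other than $V$ are trivial for $KH$. By Lemma A.1, $V$ is a sum of graded simple $K$-modules. Each one that meets $A_{(2)}$ contains $Z$, so $V$ is simple for $K$.

**Step 4: identifying $V$.** Write $q=p^f$, and let $\mathbf K$ be as in the appendix. Over $\bar{\mathbb F}_p$, let $\mathbf K_j$ be its simple factors, and let $V_a$ be the Galois conjugate simple summands of $V$. Since $\bar X$ is abelian, it determines a cominuscule node of each $\mathbf K_j$. Let $\omega_j$ be the fundamental weight at that node, and $d_j$ the dimension of the radical.

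The Levi subgroup preserves the multiplication $A_{(2)}\times X\to Z$. It therefore acts on $A_{(2)}$ through the solvable group $\Gamma L_1(q)$. So the weight 2 space of each $V_a$ is a line. Hence there are $f$ summands, and $V_a$ has highest weight $\sum_jk_{aj}\omega_j$ for some $0\le k_{aj}<p$.

The weight 1 space of $V_a$ has dimension $\sum d_j$, summed over those $j$ with $k_{aj}>0$. Since $|Z|=|X|$, each $\mathbf K_j$ acts on exactly one $V_a$. Thus $(K,V)$ comes from a single restricted representation of a group over $\mathbb F_q$.

The grading of $V$ has at most three terms, so $\sum_jk_{aj}\rho_j\le2$, where $\rho_j=\langle\omega_j-w_0\omega_j,\omega_j^\vee\rangle$. The values of $\rho$ are as follows.

- For node $i$ of $A_n$, $\rho=\min(i,n+1-i)$.
- For node 1 of $B_n$ or $D_n$, and for $E_6$, $\rho=2$.
- For $C_n$, a spin node of $D_n$, and $E_7$, $\rho=n$, $\lfloor n/2\rfloor$, and $3$, respectively.

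The case of a single factor $A_1$ is thin. What remains is rows 1–8, with twisted forms when the Frobenius map acts nontrivially on the diagram. Attaching a node $\alpha$ gives the diagram of $G$. The field $\mathrm{End}_K(V)$ has order $q$ and commutes with $X$, so it acts on $Z$ and $A_{(2)}$ as our $\mathbb F_q$. This proves (b).

**Step 5: cohomology.** The centre of the Levi subgroup contains the scalars $\lambda^s$, where $s$ is the order of $\omega_\alpha^\vee$ in the fundamental group. So $KH$ contains a nontrivial scalar, unless $G$ is linear or $G=P\Omega_{2n}^+(5)$ with $n$ odd. In those cases, use Theorem 1.3(e) and the Künneth formula. This proves (c), for $V$ and for its dual. The vanishing of $H^1$ then splits $V$ off from $A$, which completes (a). ∎

## 5. Thin roots

Fix a thin root, and let $C$, $P$ and $c$ be as in Proposition 3.5. Elements of $C$ of nonzero weight lie in $[C,H]\le P$.

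### 5.1. The case $q=p$

Let $K$ be the block, and let $x$ generate $\bar X$. The module $[A,x]$ is cyclic, so $x$ has at most one nontrivial Jordan block on each subquotient of $A/A^p$. In particular, each $KH$-composition factor $V$ of $A$ on which $K$ acts nontrivially is simple for $K$. The weights on the block of $x$ in $V$ are consecutive, and $C_V(x)/(C_V(x)\cap[V,x])$ has weight $0$.

**Lemma 5.1.** *If $p^2$ divides $|K|$, then $A/A^p$ has just one nontrivial $K$-composition factor $V$, and $K$ acts faithfully on $V$ as in Theorem 1.3(d)(iii) or (iv).*

*Proof.* If $x$ has a block of size $p$ on some factor $V$, then $V$ is the only nontrivial factor, and it is faithful. The same conclusion holds if $\Delta=[O_{p'}(K),K]\ne1$. Indeed, $x$ then centralizes the direct summand $C_{A/A^p}(\Delta)$, while $x-1$ has rank at least $p-2$ on each factor of the other summand.

If neither case occurs, then $O_{p'}(K)$ is central. By Theorem 1.3(d), $K/O_{p'}(K)$ is then a subdirect product of simple groups. So in all cases that remain, $K$ is a central product of quasisimple groups, each of Lie type in characteristic $p$ or with Sylow subgroups of order $p$. In particular, its multiplier has order prime to $p$. We derive a contradiction.

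*The meaning of $c$.* Let $\tilde K$ be the perfect residual of the preimage of $K$ in $M$, so that $\tilde K\cap A=[A,K]$. Suppose that $c\ne0$ on $P\cap K$. Then $[A,K]\nleq A_{\ell-1}$, so $A/[A,K]$ has weight $0$ and $X\le\tilde K$.

Any $K$-submodule not contained in $A_{\ell-1}$ contains $[A,x]$, and hence contains $[A,K]$. So $[A,K]$ has a unique simple quotient $V$, and $V$ involves level $\ell$. Let $V^-=C_V(x)[V,x]$. In the extension of $K$ by $V$ obtained from $\tilde K$, the value $c(z)$ is the commutator of lifts of $x$ and $z$, taken in $V/V^-$.

It follows that this extension is nonsplit, and that $c$ vanishes on each component centralizing $V$. Also, the block of $x$ on $V$ has size less than $p$, since $X^z$ has order $p$.

If $H$ has several orbits on the components, then the projections of $x$ to these orbits have weight $-1$ and do not lie in $\ker c$. So all components act on the above $V$. If there is one orbit, all components act on any nontrivial factor $V$; we take the above one if $c\ne0$. In either case $V$ is as in Theorem 1.3(d)(i) or (ii).

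*Elements of $C_K(x)$.* Let $b$ be the size of the block of $x$ on $V$, and $j$ its top weight. Besides $x$, the centralizer contains the following.

- The elements $\exp((\log x)^i)$ for $1<i<b$, of weight $-i$. All occur for $SL_n$, and those with $i$ odd occur for $Sp_n$ and $\Omega_n$.
- In case (ii), an element of weight $-2$, $-5$ or $-3$, for $A_2$, $G_2$ or $B_3$ respectively.
- For $\Omega_n$ with $n>b$, Siegel transformations of weight $-j$, which map the top of the block into the trivial blocks. As $t$ is a similitude, $2j\equiv b-1\pmod{p-1}$ in this case.
- If $b=2$, an extraspecial normal subgroup with centre $\langle x\rangle$.

So $P\cap K\nleq\bar X\times\bar D$ in every case. Hence $c\ne0$, $j=\ell$, and $b<p$. Moreover $P/\bar X$ has exactly one nontrivial $H$-composition factor, and its weight is $\ell+1$.

*The remaining cases.* Since the extension is nonsplit, $K$ is not $Sp_n(p)$ or $\mathrm{Spin}_7(p)$, and the only natural linear case is $SL_3(5)$.

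For $SL_3(5)$ with $b=2$, the weights $-\ell$ and $\ell-1$ occur. They are not both $0$, and neither is $\ell+1$. For $b=3$, note that the nonsplit extension $5^3{\cdot}SL_3(5)$ is unique and lies in Lyons's group, so its Sylow subgroups are those of $G_2(5)$. Lifts of $x$ are then regular unipotent elements, of order $25$. This is impossible, since $|X|=5$.

For $\Omega_n$ with $b=3$ we would need $-\ell\equiv\ell+1$, which parity forbids. For $b\ge5$ we get $p\ge7$ and $\ell\equiv-4$. A second nonzero weight, $-5$ or $4$, then occurs unless $b=n=5$.

So $K$ has type $A_2$, $B_2$ or $G_2$, the element $x$ is regular, and $p\ge7$. Let $T$ be the Sylow subgroup of $K$ containing $x$. Then $V^-=[V,T]$, and $c$ is nonzero on $Z(T)$. Commutation gives a nonzero pairing $T/\Phi(T)\times Z(T)\to V/V^-$, invariant under a split torus.

Hence $\alpha+\theta+\mu$ is divisible by $p-1$, where $\alpha$ is a simple root, $\theta$ is the highest root, and $-\mu$ is the lowest weight of $V$. In fundamental weights, up to order, this sum is $(5,0)$ or $(3,2)$ for $A_2$, $(3,0)$ or $(0,4)$ for $B_2$, and $(3,0)$ or $(-2,3)$ for $G_2$. None of these is divisible by $p-1\ge6$. ∎

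**Proposition 5.2.** *If $p^2$ divides $|K|$, then $H$ centralizes each $K$-trivial composition factor of $A$, and $\ell\equiv0$ or $1\pmod{p-1}$. For some $k\ge1$, one of the following holds, where $\pi\in\mathrm{Sym}(p)$ is a $(p-1)$-cycle normalizing $\langle x\rangle$.*

*(a) (Rows 9 and 10.) $KH=W_0$ is a Weyl group of type $A_{m-1}$ or $E_8$, and $t=\pi$. The module $A/C_A(K)$ embeds in the weight lattice modulo $p^k$, and contains $\Lambda_k$.*

*(b) (Rows 11 and 13.) $A=C_A(K)\times(\mathbb Z/p^k)^m$, $KH=G(e,e,m)$ with $e\ge2$, $t=\pi$, and $Q'\ne1$.*

*(c) (Row 12.) $A=C_A(K)\times(\mathbb Z/p)^m$, $KH$ is the automizer of $(C_p)^m$ in $\mathrm{Alt}(pm)$, and $Q'=1$. The element $t$ acts as $\lambda_0\pi$ on the support of $x$, and fixes the other coordinates.*

*Proof.* By Lemma 5.1, $x$ has a block of size $p$ on $V$. This is its whole nontrivial block on $A/A^p$, so $t$ centralizes all other factors. The top and bottom weights of the block are both $\ell$.

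In case (iii) of Theorem 1.3(d), $t$ acts on $V$ as a scalar times an element of $W_0$ normalizing $\langle x\rangle$. It centralizes $C_V(x)/(C_V(x)\cap[V,x])$, and this forces $t=\pi$. So $KH=W_0$ and $\ell\equiv0$.

For each simple reflection $s_i$, the group $[A,s_i]$ is therefore cyclic, say of order $p^k$ with generator $\alpha_i$. Write $s_i(a)=a-\alpha_i^\vee(a)\alpha_i$. The rank two parabolic subgroups have order prime to $p$, and the diagram is a tree. So we can scale the $\alpha_i$ to make $(\alpha_i^\vee(\alpha_j))$ the Cartan matrix. The map $a\mapsto(\alpha_i^\vee(a))_i$ gives the embedding in (a).

In case (iv), let $\Delta$ be the diagonal subgroup of $K$, and let $\mu_e\le\mathbb F_p^\times$ be the image of a line stabilizer on its line. Then $K\le G(e,1,m)'$ in a suitable basis. Since $\mathrm{Alt}(m-1)$ is perfect, $\Delta$ projects onto $\mu_e$ in each coordinate.

The ratios of entries of elements of $\Delta$ also generate $\mu_e$. Otherwise, a quotient of $K$ would be a proper covering group of $\mathrm{Alt}(m)$ that splits over $\mathrm{Alt}(m-1)$. Hence $K=G(e,e,m)'$. Decomposing $A$ under $\Delta$ gives $A=C_A(K)\times(\mathbb Z/p^k)^m$, with the standard action.

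We may take $x$ to be a permutation matrix. Then $t$ fixes the coordinates outside its support, and acts as $\lambda_0^a\pi$ on the support. Here $a$ is the weight of $C_{[A,x]}(x)$. If $Q'\ne1$, this group is $Q'$, so $a=0$ and (b) holds.

If $Q'=1$, this group is $Z$, so $a=1$. Then $e=p-1$, because $t$ normalizes $K$. Also $k=1$, because $Z$ is a direct factor of $C_A(x)=Z\times U$. This gives (c). ∎

### 5.2. The case $q>p$

Write $q=p^n$. A positive multiple of $q-1$ has digit sum at least $n(p-1)$ in base $p$. Since $\ell\le p$, it follows that
$$\chi^{\ell+1}\not\cong\chi^{-j}\quad(0\le j\le\ell),\qquad\chi^{2\ell+2}\not\cong\chi^{-2}.\tag{1}$$

Each $1\ne x\in\bar X$ determines the flag, through the formulas
$$A_{i-1}=C_A(x)[A_i,x]\quad(2\le i\le\ell),\qquad ZQ'=[A_2,x],\qquad Q'=[A_1,x].\tag{2}$$
So $C_\Gamma(x)$ normalizes the stabilizer $\Sigma\le\Gamma$ of the flag, and
$$\bar X\le O_p(C_\Gamma(x))\quad\text{for each }1\ne x\in\bar X.\tag{3}$$
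As $\bar X$ is noncyclic, it therefore centralizes each $p'$-subgroup that it normalizes.

**Lemma 5.3.** *The block $K$ is a component of $\Gamma$.*

*Proof.* By (3), $\bar X$ centralizes $F(\Gamma)$ and every component of each $C_\Gamma(x)$.

Suppose that $x\in\bar X$ permutes $p$ components of $\Gamma$. Then $\bar X$ centralizes their diagonal, and so acts on their product as $\langle x\rangle$ does. Some $1\ne y\in\bar X$ then centralizes the product, contradicting (3) for $y$. So $\bar X$ normalizes each component. By (3), it acts faithfully on those it does not centralize, say $K_1,\dots,K_s$.

The nontrivial groups $P\cap K_i$ are permuted by $H$. By Proposition 3.5, each orbit has length at most $2n+1<\sqrt q+1$. So $N_H(K_i)$ is irreducible on $\bar X$. The $p$-chief factors of $\mathrm{Out}(K_i)$ are cyclic, so $\bar X$ induces inner automorphisms on each $K_i$.

The projections of $\bar X$ now generate a subgroup of $P$ of order $q^s$. Its restriction to $H$ has no trivial factor, so $s\le2$. If $s=2$, its second factor is $\chi^{-1}$ or the quadratic twist of $\chi^{-1}$, contrary to (1). So $s=1$. The projection to $K_1$ is then a copy of $\chi^{-1}$, and so equals $\bar X$. ∎

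**Lemma 5.4.** *Let $\Sigma_0$ be the group of elements of $\Sigma$ that commute with $\bar X$ on $A/Q'$. Then $\chi^{\ell+1}$ does not occur in $\Sigma_0$. In particular, $P=\bar X\times\bar D$.*

*Proof.* Filter $\Sigma_0$ by the leading term of its action on level $\ell$. Maps into a level $i\ge3$ are $\mathbb F_q$-linear, since they commute with $X$, and so give $\chi^{i-\ell}$. Maps into level 2 or into $Y/ZQ'$ have weight $2-\ell$ or $-\ell$, which differ in parity from $\ell+1$. Homomorphisms $A/Q'\to Q'$ give factors $\chi^{-j}$ with $0\le j\le\ell$.

So if $\chi^{\ell+1}$ occurs, (1) shows that there is a subgroup $B\cong\chi^{\ell+1}$ of $\Sigma_0$ with
$$[A,B]=Z\qquad\text{and}\qquad[A,X,B]=1.$$
Its weight is $1$ or $1-\ell$. Hence either $\ell=p-1$, or else $\ell=(p-1)/2$ and $B$ centralizes $U$. In both cases $|B|=q$.

By Theorem 1.3(a), $B$ lies in the product of the components of $\Gamma$. A component $K_1\ne K$ lies in $C$ and so normalizes $\Sigma$; hence $[K_1,B]=1$. Thus $B\le K$.

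The $KH$-composition factor $V$ of $A$ that involves $Z$ is the only one on which $B$, and hence $K$, acts nontrivially. It involves levels $1,\dots,\ell'$, where $\ell'\ge\ell-1$, and where $\ell'=\ell$ if $\ell=(p-1)/2$. So $\ell'\ge2$. A $K$-summand of $V$ that reaches level 2 contains $Z$, so $V$ is simple for $K$.

The field $F=\mathrm{End}_K(V)$ commutes with $X$, and so acts on the levels as a subfield of $\mathbb F_q$. We go through the cases of Theorem 1.3(c).

*Suppose $B$ is a unipotent radical.* The $p$-group $[B,\bar X]$ centralizes $B$, and so lies in $B$. Then $\bar X$ normalizes the simple $H$-module $B$, and so centralizes it. This gives $\bar X\le B$, contrary to (1).

*Suppose $K$ preserves a nondegenerate $\mathbb F_p$-bilinear form $\beta$.* Then $Z^\perp=C_V(B)\ge[V,X]$, so $X$ centralizes $Z$ in $V$. The subspace $C_V(X)+[V,X]$ has index $q$. Its orthogonal complement $C_V(X)\cap[V,X]$ is therefore $Z$, and $\beta$ pairs $Z$ with level $\ell'$.

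For $u$ in level 2 and $a$ in level $\ell'$, we have $\beta(ux,a)=-\beta(u,ax)$. Hence $\beta(\mu z,a)=\beta(z,\mu a)$ for all $\mu\in\mathbb F_q$. Since $H$ normalizes $K$, it follows that $\lambda^{\ell'+1}\in F$ for all $\lambda$. So $F=\mathbb F_q$, and $B$ consists of $\mathbb F_q$-linear maps from level $\ell'$ to $Z$. Thus $B\cong\chi^{1-\ell'}$, contrary to (1).

*Suppose $K=SL_F(V)$.* The elements $1+(x-1)(x'-1)$, for $x,x'\in\bar X$, lie in $C$. Since $\chi^{-2}$ does not occur in $P$, they are trivial. So $\ell'=2$, which forces $\ell=2$ and $p=5$.

Now $C$ contains $\mathrm{Hom}_F(V/C_V(X),C_V(X))$, a group with no $H$-fixed points. It must equal $\bar X\times B$, so $\dim_FV=4$. Then $-1\in K$, and the extension of $K$ by $V$ splits. Hence $c(B)=0$, contradicting Proposition 3.5. ∎

**Lemma 5.5.** *A $\Gamma$-conjugate of $\bar X$ contained in $P$ is equal to $\bar X$ or lies in $\bar D$.*

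*Proof.* We have $A=U\times[A,H]$, and the levels are pairwise nonisomorphic $H$-modules, except for levels $1$ and $p$. So $D$ centralizes $[A,H]$ if $\ell<p$, and centralizes it modulo $Z$ if $\ell=p$. Set $D^*=\bar D\cap\Sigma$. Then $X^+=\bar X\times D^*=C_\Sigma(\bar X)$ is abelian.

Suppose that $\bar X^g\le P$ contains $xd$, with $1\ne x\in\bar X$ and $d\in\bar D$. Then $C_A(xd)$ is a subgroup of index $|Q'[U,d]|$ in $Y$. Comparison with $x$ gives $[U,d]\le Q'$, so $d\in D^*$. Formulas (2) then hold for $xd$, so $g$ normalizes the flag. Hence $\bar X^g\le X^+$, and $g$ normalizes $X^+$.

It remains to show that $N$, the normalizer of both $X^+$ and the flag, normalizes $\bar X$. Since $N$ acts semilinearly on the levels, $(\Sigma\cap N)H\trianglelefteq N$. As $\bar X=[X^+,H]$, it suffices to show that $O=[\Sigma\cap N,H]$ centralizes $\bar X$.

Suppose not. Then $O/C_O(\bar X)$ embeds in $\mathrm{Hom}(\bar X,D^*)$, so $D^*\ne1$. The normalizer $P^*$ of $P$ in $O\bar D$ properly contains $P$, and all factors of $P^*/P$ are $\chi^1$.

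The group $\bar D$ is normal in $P^*$. Indeed, it equals $C_P(ZQ')$ if $Q'\ne1$. If $Q'=1$, then $\ell=p$ and $\bar D=C_P(A/Y)$. Conjugates of $D$ centralize conjugates of $X$, which are sections, so $P^*$ also normalizes $A_{\ell-1}D$. The slope is therefore a homomorphism on $P^*$. Its kernel normalizes $\bar X$ by Lemma 3.2 and (2.8), and so equals $P$.

Thus $\chi^1\cong\chi^{\ell+1}$, and $\ell=p-1$. But then $O\le\Sigma_0$, contradicting Lemma 5.4. ∎

**Proposition 5.6.** *$K\cong SL_2(q)$ or $PSL_2(q)$, and $\bar X\in\mathrm{Syl}_p(K)$.*

*Proof.* Note that $N_\Gamma(\bar X)$ preserves the multiplication on the levels, so it acts on $\bar X$ through $\Gamma L_1(q)$.

Take a maximal commuting family of $K$-conjugates of $\bar X$, chosen to contain $\bar X$ and to lie in $P$. By Lemma 5.5, it generates a direct product $\Pi$, and $N_K(\Pi)H$ permutes the factors. Let $T\in\mathrm{Syl}_p(N_K(\Pi))$ and $g\in N_K(T)$. Then $\Pi^g$ acts quadratically on $\Pi$, so it normalizes each factor and centralizes it. By maximality, $\Pi^g=\Pi$. Hence $T\in\mathrm{Syl}_p(K)$ and $N_K(T)\le N_K(\Pi)$.

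*Lie type in characteristic $p$.* Here $N_K(\Pi)$ is parabolic. In each of its quotients, $p$-elements centralize normal $p'$-subgroups. The group induced on $\Pi$ lies in a wreath product of $\Gamma L_1(q)$. Taking commutators with $H$, we see that $T$ centralizes $\bar X$. So $\bar X$ is a direct factor of $T$.

Since $Z(T)\le T'$ in all other types, $K\cong(P)SL_2(|T|)$. If $H$ fixed a nonzero vector of $T$, it would act as a group of field automorphisms of order $q-1$. Then $[T,H]=\bar X$ would have rank at least $q-2$. So $T=\bar X$.

*Sporadic groups.* The $p$-rank is at most 4, so again $T$ centralizes $\bar X$. Then $Z(T)$ is noncyclic, so $T=\bar X$ has order $p^2$. By (3), $N_K(T)$ is strongly $p$-embedded. So $p=5$ and $K/Z(K)\cong Fi_{22}$ [GLS, 7.6.1]. But the automizer of $T$ in $\mathrm{Aut}(K)$ is $4S_4$, which has no element of order $24=|H|$.

*Alternating groups.* By (3), $\bar X$ lies in the group generated by the cycles of any of its nontrivial elements. So these elements have a common support, and the orbits have length $p$. But some nontrivial element fixes a given orbit pointwise.

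*Lie type in characteristic $r\ne p$.* If $\bar X$ lifted to a nonabelian subgroup of the simply connected group, then $K$ would be linear or unitary. The commutator form would be nondegenerate, and $N_K(\bar X)$ would induce $Sp_n(p)$. So the lift is abelian, and any two of its elements lie in a torus.

Hence some $1\ne x\in\bar X$ is killed by a root, and $J=O^{r'}(C_K(x))$ is a nontrivial central product of groups of Lie type. We have $O_p(J)\le Z(J)$ unless $p=5$ and $K={}^2F_4(2)'$, and that case is excluded just as $Fi_{22}$ was.

So $\bar X$ centralizes $J$ by (3). By the Borel–Tits theorem, it lies in a proper parabolic subgroup. It then centralizes the radical, which is a $p'$-group, and this is impossible. ∎

## 6. Identifying the fusion systems

Propositions 4.1, 5.2 and 5.6 prove the description of the blocks in Theorem B. We now assume that every root is as in Proposition 4.1 or 5.2, and that the intersection of the groups $C_A(K)$ over all blocks $K$ is trivial.

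For each block set $\hat K=KH$. Let $A_K^*$ be the weight lattice modulo $p^k$ in rows 9 and 10, and $[A,K]$ otherwise. Thus $A/C_A(K)\le A_K^*$. The action of $N_\Gamma(K)$ extends to $A_K^*$, and lies in the following group $\Gamma_K^*$.

- In rows 1–8, $\Gamma_K^*$ is the normalizer of $K$ in $\mathrm{Aut}(A_K^*)$. It is the automizer of the unipotent radical in $\mathrm{Aut}(G)$, since automorphisms of $K$ preserving the module extend to the diagram of $G$.
- In rows 9 and 10, $\Gamma_K^*$ is generated by the Weyl group and the scalars.
- In rows 11–13, $\Gamma_K^*$ is generated by $G(e,1,m)$ and the scalars.

**Lemma 6.1.** *Set $A^*=\prod_KA_K^*$.*

*(a) The groups $\hat K$ commute, and each acts only on its own factor of $A^*$.*

*(b) $M$ embeds in $A^*\rtimes\Gamma$, and contains each $[A_K^*,K]\rtimes\hat K$.*

*(c) For roots with the same block and the same row, the subgroups $XQ'$ are $M$-conjugate. Each $X$ is $A^*$-conjugate to the subgroup $\bar X$ of the complement $\Gamma$.*

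*(d) No block has roots in both row 12 and row 13.*

*Proof.* (a) Each block is a product of at most two perfect subnormal subgroups with simple quotient by their solvable radical. By Wielandt's theorem, any two blocks $K$ and $K_1$ normalize each other.

Let $V$ be the nontrivial $K$-factor of $A/A^p$. Since $\Gamma_K^*/K$ is solvable, $K_1$ acts on $V$ as a normal subgroup of $K$. If it acts nontrivially, then $V$ is also its only nontrivial factor. Then $KK_1$ is faithful on $V$, and $K=K_1$. Otherwise $K_1$ centralizes $K$ and $A/C_A(K)$. So does its torus, by Propositions 4.1 and 5.2.

(b) We have $H^i(\hat K,A_K^*)=0$ for $i\le2$, apart from the exception in Proposition 4.1(c). In rows 10–13, this is because a normal $p'$-subgroup has no fixed points. In row 9, $A_K^*$ is the permutation module modulo the constants, and the cohomology of symmetric groups with coefficients in $\mathbb Z/p^k$ vanishes in degrees 1, 2 and 3.

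In the exceptional case $V=A_K^*$ has weights 1 and 2 only. In a $t$-invariant Sylow subgroup of the extension of $K$ by $V$, the group $X$ and the centralizer of $t$ generate a complement to $V$. So this extension also splits.

By Shapiro's lemma and inflation–restriction, the class of $M$ vanishes in $H^2(\Gamma,A^*)$. Finally, $M$ contains $O^p(A^*\rtimes\hat K)=[A_K^*,K]\rtimes\hat K$.

(c) By Propositions 4.1 and 5.2, the pair $(\bar X,t)$ is determined up to $\hat K$-conjugacy. In the thick case, $X$ is the set of elements of weight $-1$ in $A^*X$. In the thin case, the only weights in $H^1(\bar X,A)$ or $H^1(\bar X,A^*)$ are $1$ and $\ell+1$, and both are nonzero. So a $t$-invariant complement is unique up to conjugacy.

(d) By (c), we could take the two roots to have the same $X$. The group $Q$ of the root in row 12 would then be the group $XQ'$ of the other root. So it would be conjugate into $A$, contrary to Lemma 2.2(c). ∎

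**Proposition 6.2.**

*(a) If all blocks are in rows 1–12, then $\mathcal F=\mathcal F_S(G_1)$ for a finite group $G_1$ whose generalized Fitting subgroup is the product of the simple groups $G_K$ attached to the blocks.*

*(b) If $O^{p'}(\Gamma)$ is a block in row 13, then $O^{p'}(\mathcal F)\cong O^{p'}(\mathcal F_p(GL_{em}(r)))$.*

*Proof.* Let $r_0$ be a prime that is a primitive root modulo $p^2$.

(a) In rows 9–11, take $r=r_0^{(p-1)p^{k-1}}$. Then $A_K^*$ is the $p$-part of a split torus of the adjoint group, and the field automorphisms induce all scalars on it.

In every row, the normalizer of $A_K^*$ in $\mathrm{Aut}(G_K)$ is $A_K^*\rtimes\Gamma_K^*$ modulo its $p'$-core. Its intersection with $G_K$ maps onto $[A_K^*,K]\rtimes\hat K$. The subgroup $[A_K^*,K]$ is weakly closed in $G_K$: it is a unipotent radical, or the unique largest abelian subgroup of a Sylow subgroup, or generated by all the $p$-cycles in a Sylow subgroup.

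Set $G_0=\prod_KG_K$. By Lemma 6.1, $M$ has a preimage $\tilde M$ in the normalizer of $A^*$ in $\mathrm{Aut}(G_0)$. Set $G_1=G_0\tilde M$ and $\mathcal F'=\mathcal F_S(G_1)$. Then $A=C_S(A\cap G_0)$ is weakly closed in $\mathcal F'$, and $N_{\mathcal F'}(A)=N_{\mathcal F}(A)$. We check the hypothesis of Theorem 2.4.

First take a root of $\mathcal F$. By Lemma 6.1(c), we may suppose that $X$ lies in the standard complement. Then $XQ'$ is $G_K$-conjugate into $A$, for the following reasons. In rows 1–8, the reflection in $\alpha$ sends it there. In rows 9–11, it is a diagonalizable subgroup of a subsystem subgroup $SL_p(r)$. In row 12, it is generated by a product of disjoint $p$-cycles.

Next take a root of $\mathcal F'$. Then $X\le G_0A$, so its block is subnormal in the product of the blocks of $\mathcal F$. A factor of type $SL_2$ in row 5 or 8 does not satisfy the equality in Theorem B(i). So by Sections 4 and 5, the block is a block of $\mathcal F$.

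The row is also the same. The only ambiguity is between rows 12 and 13. A root in row 13 would have $XQ'$ acting in $\mathrm{Alt}(pm)$ with an orbit of length $p^2$, and such a group is not conjugate into $A$. So by the proof of Lemma 6.1(c), $XQ'$ is $M$-conjugate to the corresponding subgroup for a root of $\mathcal F$. Hence $\mathcal F=\mathcal F'$.

(b) Take $r=r_0^{(p-1)p^{k-1}/e}$, and let $G_1$ be $GL_{em}(r)$ extended by its field automorphisms of order prime to $p$. The automizer of $A$ in $G_1$ is $G(e,1,m)\mathbb F_p^\times$, which contains $\Gamma$. By [Ru], its automizer in $O^{p'}(\mathcal F_S(G_1))$ is $G(e,e,m)\le\Gamma$.

So by [OR2, Lemma 3.1], there is a saturated subsystem $\mathcal F'$ of index prime to $p$ in $\mathcal F_S(G_1)$ with $N_{\mathcal F'}(A)=N_{\mathcal F}(A)$. A subgroup is conjugate into $A$ in $\mathcal F'$ if and only if it is so in $G_1$.

For a root of $\mathcal F$, the group $XQ'$ is diagonalizable in $GL_m(r^e)$, and so is conjugate into $A$ in $\mathcal F'$. As in Lemma 6.1(d), it follows that $\mathcal F'$ has no root in row 12. Hence $\mathcal F=\mathcal F'$ by Theorem 2.4. ∎

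*Proof of Theorem B.* Only the last statement remains. For each root, $C_A(K)$ is centralized by $X$ and $H$, and so lies in $U$. By Lemma 2.5, the intersection of the $C_A(K)$ is normal in $\mathcal F$, and hence trivial. Now apply Proposition 6.2(a). ∎

*Proof of Theorem A.* We have $O_p(\Gamma)=1$, and every block equals $K$. Case (i) of Theorem B is excluded by hypothesis. As in the last proof, $C\trianglelefteq\mathcal F$. Conversely, $O_p(\mathcal F)\le O_p(M)=A$, and it lies in $Y\cap Y^w=U$ for each root. So it is centralized by $K$, and $C=O_p(\mathcal F)$.

Since $K$ is perfect, it acts faithfully on $A/C$ and has no nontrivial fixed points there. So $\mathcal F/C$ satisfies the assumptions of this section, with the single block $K$. The theorem follows from Proposition 6.2. ∎

## Appendix A. Graded modules for groups of Lie type

Let $K$ be a central product of quasisimple groups of Lie type in characteristic $p\ge5$, and let $V$ be a faithful semisimple $\mathbb F_pK$-module. By restriction of scalars, $K$ is the image of $\mathbf K(\mathbb F_p)$ for a simply connected semisimple group $\mathbf K$ over $\mathbb F_p$. By Steinberg's theorem, $V$ extends to a semisimple $\mathbf K$-module with $p$-restricted highest weights.

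**Lemma A.1.** *Let $V=V_0\oplus V_1\oplus V_2$, and let $t$ act on $V_i$ as $\lambda_0^i$. Assume that $t$ normalizes $K$, and that $\tau=t^{(p-1)/2}$ centralizes no component of $K$.*

*Then the stabilizer in $K$ of $0\le V_0\le V_0\oplus V_1\le V$ is the radical of a parabolic subgroup with a Levi subgroup preserving the grading. This radical is generated by elements of weight $-1$, and $V$ is a direct sum of graded simple $K$-modules.*

*Proof.* Automorphisms of $K$ extend to $\mathbf K$. Semisimple restricted modules have the same homomorphisms for $K$, for $\mathbf K$, and for its Lie algebra. So $t$ normalizes the image $\mathfrak k$ of that Lie algebra in $\mathrm{End}(V\otimes\bar{\mathbb F}_p)$.

The degrees in $\mathrm{End}(V)$ lie between $-2$ and $2$, and $1\not\equiv-1\pmod{p-1}$. So the $(-1)$-eigenspace of $\tau$ in $\mathfrak k$ is the sum of its parts $\mathfrak k_{1}$ and $\mathfrak k_{-1}$ of degrees $1$ and $-1$. The subalgebra that these generate is a graded ideal. By hypothesis it projects nontrivially to each simple factor, so it is $\mathfrak k$.

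Thus the cocharacter $\eta$ defined by the grading normalizes $\mathfrak k$. It acts on $\mathfrak k$ through the adjoint group, so it normalizes the image of $\mathbf K$. It acts on each homogeneous summand of $V$ through $\mathbf K$ and a split torus on the multiplicity space, which gives the last assertion.

The parabolic subgroup defined by $\eta$ has the stated radical and Levi subgroup. Since $\mathfrak k$ is generated in degrees $\pm1$, we have $\mathfrak k_{-2}=[\mathfrak k_{-1},\mathfrak k_{-1}]$. So the radical is generated by its elements of weight $-1$. ∎
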